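\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\title[Foliations of codimension $2$]
{Nonsingular holomorphic foliations of codimension $2$
on complex tori and on homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nonsingular holomorphic foliations of codimension $2$ on
compact homogeneous K\"ahler manifolds, and in particular on complex tori.
They fall into six types. This extends the classification obtained by Ghys
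in codimension $1$. One of the types contains foliations on abelian threefolds
on which no non-zero closed meromorphic $1$-form vanishes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foliations on homogeneous manifolds}

Let $X$ be a connected complex manifold. By a \emph{foliation} $\FF$ on $X$ we
mean an involutive holomorphic subbundle $T_{\FF}\subset T_X$. Thus foliations
are nonsingular unless we say otherwise. The \emph{codimension} of $\FF$ is the
rank of the normal bundle $N_{\FF}:=T_X/T_{\FF}$. A subset of $X$ is
\emph{invariant} if it is a union of leaves. We say that some meromorphic
$1$-forms \emph{define} $\FF$ if $T_{\FF}$ is their common kernel on a dense
open set.

Assume now that $X$ is compact, K\"ahler and homogeneous. By the theorem of
Borel and Remmert \cite{BR}, we have $X=A\times R$, where $A$ is a compact
complex torus and $R$ is a rational homogeneous manifold. Such a manifold can
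carry a great many singular foliations, but the absence of singularities is a
strong constraint. This leads to the following problem.

\begin{Problem}\label{prob}
Describe all foliations of codimension $q$ on compact homogeneous K\"ahler
manifolds.
\end{Problem}

Ghys solved it for $q=1$ in \cite{Ghys}. For tori, his answer reads as follows.

\begin{Theorem}[Ghys]\label{thm:ghys}
A foliation of codimension $1$ on a compact complex torus $A$ is defined either
by a holomorphic $1$-form, or by a form $\omega-\pi^*\eta$, where $\omega$ is a
holomorphic $1$-form, $\pi$ is a homomorphism from $A$ onto an elliptic curve,
and $\eta$ is a meromorphic $1$-form on that curve.
\end{Theorem}

The foliations of the first kind are called \emph{linear}, and the others
\emph{turbulent}. Brunella \cite{Brunella} extended this description to singular
foliations of codimension $1$.

For $q\geq2$, the closest earlier work is that of Lo Bianco and Pereira
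\cite{LP}. They prove a rough structure theorem, show that every foliation on a
rational homogeneous manifold is a fibration, and classify the foliations all of
whose leaves are analytically dense. They also construct examples from singular
foliations of a factor and from logarithmic vector fields. Biswas and Dumitrescu
\cite{BD} generalize the turbulent foliations on tori to every codimension and
study their transverse geometric structures. Druel \cite{Druel} studies
transversely projectively flat foliations on compact K\"ahler manifolds. To our
knowledge, Problem~\ref{prob} has not been solved for any $q\geq2$, even for
tori.

\subsection{Results}

We solve Problem~\ref{prob} for $q=2$. The statement needs some notation.

A \emph{model} of $X=A\times R$ consists of a subtorus $B\subset A$ such that
$A/B$ is projective, and of a surjective morphism $R\to P$ of rational
homogeneous manifolds which is equivariant under $\operatorname{Aut}^0(R)$. It
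gives fibrations
\[
X=A\times R\xrightarrow{\ \mu\ }Y:=A\times P\xrightarrow{\ \pi\ }
S:=(A/B)\times P .
\]
Let $W\subset V$ be the Lie algebras of $B\subset A$, and put
$W_S:=W\otimes\OO_S$. We fix a complement of $W$ in $V$. It yields an
identification
\[
T_Y=\pi^*(T_S\oplus W_S).
\]
Linear coordinates $w_1,\dots,w_m$ on $W$ then give holomorphic $1$-forms
$dw_j$ and vector fields $\partial_j$ on $Y$. Functions, forms and vector fields
on $S$ are also regarded as objects on $Y$.

When $S$ is a surface, we call a pair $(\eta_1,\eta_2)$ of closed meromorphic
$1$-forms on $S$ \emph{admissible} if each point of $S$ has a neighborhood on
which one of the following holds:
\begin{enumerate}
\item[(a)] there are a holomorphic submersion $x$ to $\CC$ and meromorphic
functions $\phi_1,\phi_2$ of one variable such that $\eta_1-\phi_1(x)dx$ and
$\eta_2-\phi_2(x)dx$ are holomorphic;
\item[(b)] there are holomorphic vector fields $v_1,v_2$ with
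$\eta_i(v_j)=\delta_{ij}$.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Let $X$ be a compact homogeneous K\"ahler manifold and let $\FF$ be a foliation
of codimension $2$ on $X$. Then, for some model of $X$ and some linear
coordinates on $W$, the foliation $\FF$ is the pull-back by $\mu$ of a foliation
on $Y$ of one of the following types.
\begin{enumerate}
\item[$(0,0)$] $S$ is a point, and the foliation is defined by $dw_1$ and
$dw_2$.
\item[$(1,0)$] $S$ is a curve, and the foliation is defined by the $1$-forms of
$S$ together with $\sum_jf_j\,dw_j$, where the $f_j$ are meromorphic functions
on $S$, not all zero.
\item[$(1,1)$] $S$ is a curve, and the foliation is defined by $dw_1-\eta_1$
and $dw_2-\eta_2$, where $\eta_1,\eta_2$ are meromorphic $1$-forms on $S$.
\item[$(2,0)$] $S$ is a surface, and the leaves are the fibers of $\pi$.
\item[$(2,1)$] $S$ is a surface, and the foliation is generically spanned by
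\[
\sigma\partial_j+f_j\xi\qquad(j=1,\dots,m).
\]
Here $L,M$ are line bundles on $S$; the sections
$\xi\in H^0(S,T_S\otimes L)$ and $\sigma\in H^0(S,L\otimes M)$ are non-zero and
have no common zero; the sections $f_1,\dots,f_m\in H^0(S,M)$ have at most
finitely many common zeros; and $\xi(f_j/f_k)=0$ whenever $f_k\neq0$.
\item[$(2,2)$] $S$ is a surface, and the foliation is defined by $dw_1-\eta_1$
and $dw_2-\eta_2$, where $(\eta_1,\eta_2)$ is an admissible pair.
\end{enumerate}
Conversely, each such set of data gives a nonsingular foliation of codimension
$2$ on $Y$, and hence on $X$.
\end{Theorem}

The label $(d,s)$ records the dimension $d$ of $S$ and the dimension $s$ of the
image in $S$ of a general leaf. The surfaces $S$ which occur are $\PP^2$,
$\PP^1\times\PP^1$, the products of $\PP^1$ with an elliptic curve, and the
abelian surfaces. If $X$ is a torus, then $Y=X$ and $S$ is an abelian variety.

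A foliation by curves on a torus of dimension $n$ is simply given by $n$
sections of a line bundle without common zero. Hence Theorems~\ref{thm:ghys}
and~\ref{thm:main} describe all foliations on tori of dimension at most $4$.

For logarithmic forms, admissibility can be read off from the polar divisor.

\begin{Proposition}\label{prop:log}
Let $\eta=(\eta_1,\eta_2)$ be a pair of closed meromorphic $1$-forms with at
most simple poles on the surface $S$. Let $D=\sum_kD_k$ be its polar divisor,
and let $\lambda_k\in\CC^2\setminus\{0\}$ be its residue along the component
$D_k$. Then $\eta$ is admissible if and only if $D$ has simple normal crossings
and $\lambda_k,\lambda_l$ are linearly independent whenever two distinct
components $D_k,D_l$ meet.
\end{Proposition}

Every foliation in Theorem~\ref{thm:ghys} is defined by a closed meromorphic
form. The next result shows that this feature is special to codimension $1$. For
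$q=2$, the foliations in it are of type $(2,1)$.

\begin{Proposition}\label{prop:example}
Let $S$ be an abelian variety of dimension $q\geq2$ and let $C$ be an elliptic
curve. Then $S\times C$ carries a foliation by curves with the following
properties.
\begin{enumerate}
\item Its only proper irreducible invariant closed subvarieties are finitely
many fibers $\{p\}\times C$.
\item No non-zero closed meromorphic $1$-form vanishes on its tangent bundle.
\end{enumerate}
\end{Proposition}

We do not solve Problem~\ref{prob} for $q\geq3$. In arbitrary codimension we
prove the following statement, from which Theorem~\ref{thm:main} is derived.

\begin{Theorem}\label{thm:general}
Let $\FF$ be a foliation of codimension $q$ on a compact homogeneous K\"ahler
manifold $X$.
\begin{enumerate}
\item There is a model of $X$ with $\dim S\leq q$ such that $\FF$ is the
pull-back of a foliation on $Y$ which is preserved by the translations of $B$.
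\item Every non-empty invariant closed analytic subset of $X$ contains a leaf
which is an orbit of a connected complex Lie subgroup of
$\operatorname{Aut}^0(X)$.
\end{enumerate}
\end{Theorem}

In particular, every foliation on a torus has a leaf which is the image of an
affine subspace.

The method is to divide by the translations preserving $\FF$. The determinant of
the normal bundle then becomes ample, and the Bott connection forces the
quotient to have small dimension. The first step is the one used in codimension
$1$ in \cite{Ghys,Brunella}. The second is Bott's vanishing argument
\cite{Bott}, which is also basic to \cite{LP}. The examples of \cite{LP}
mentioned above are of the same nature as our types $(2,1)$ and $(2,2)$. What is
new here is the complete list, with the exact conditions for nonsingularity.

\section{Proof}

For a foliation $\FF$, the \emph{Bott connection} on $N_{\FF}$ is given by
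$\nabla_e\overline v=\overline{[e,v]}$, where $e$ is a local section of
$T_{\FF}$ and $v$ is a local vector field. It is $\OO$-linear in $e$ and flat
along the leaves. We often use the fact that a subbundle of the tangent bundle
is involutive as soon as it is so on a dense open set.

\subsection{Reduction by the stabilizer}

In this subsection, $\FF$ is a foliation of arbitrary codimension $q$ on
$X=A\times R$.

\begin{Lemma}\label{lem:reduction}
There are a model of $X$ and a subbundle $E\subset T_S\oplus W_S$ such that
$\pi^*E$ is a foliation on $Y$, its pull-back by $\mu$ is $\FF$, and the
quotient $Q:=(T_S\oplus W_S)/E$ has ample determinant.
\end{Lemma}

\begin{proof}
Write $R=G_R/P_0$, where $G_R=\operatorname{Aut}^0(R)$ is semisimple and $P_0$
is parabolic. Put $G:=A\times G_R$ and let $\mathfrak g$ be its Lie algebra. The
vector fields of $\mathfrak g$ generate $T_X$, and hence $N_{\FF}$. We obtain a
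holomorphic map
\[
\gamma\colon X\to\Gr,\qquad
\gamma(x):=\{v\in\mathfrak g\mid v(x)\in T_{\FF,x}\},
\]
to the Grassmannian of subspaces of codimension $q$ in $\mathfrak g$. Let
$X\to S\to\Gr$ be its Stein factorization.

By Blanchard's lemma \cite[\S2.4]{Akhiezer}, the action of a connected complex
Lie group descends along any proper holomorphic map $f$ with $f_*\OO=\OO$. Thus
$S=G/H$ for a closed subgroup $H\supset P_0$. Since $P_0$ and the fiber $H/P_0$
are connected, $H$ is connected. Its Lie algebra $\mathfrak h$ contains a Cartan
subalgebra $\mathfrak c$ of $\operatorname{Lie}G_R$, so it is the sum of its
weight spaces under $\mathfrak c$. The space of weight zero lies between
$\mathfrak c$ and $V\oplus\mathfrak c$, and the other weight spaces lie in
$\operatorname{Lie}G_R$. Therefore $\mathfrak h=W\oplus\mathfrak p_1$, with
$W\subset V$ and $\mathfrak p_1$ parabolic. It follows that $H=B\times P_1$ for
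a subtorus $B$ and a parabolic subgroup $P_1\supset P_0$. As $S$ is finite over
$\Gr$, it is projective. Hence $B$ and $P:=G_R/P_1$ form a model.

Let $\Phi$ be a fiber of $\mu$. The map $\gamma$ is constant on $\Phi$, so
$N_{\FF}|_\Phi$ is trivial. The rational homogeneous manifold $\Phi$ has no
non-zero holomorphic $1$-form, so the map $T_\Phi\to N_{\FF}|_\Phi$ is zero.
This shows that $\ker d\mu\subset T_{\FF}$. Next, the subspace
\[
d\mu(T_{\FF,x})=\{v(\mu(x))\mid v\in\gamma(x)\}
\]
depends only on $\mu(x)$. These subspaces form a subbundle of corank $q$ in
$T_Y$, which is involutive because its inverse image $T_{\FF}$ is. It is
preserved by $B$, since $B$ is central in $G$ and $\gamma$ is constant on the
orbits of $B$. So it has the form $\pi^*E$. Finally, $Q$ is the pull-back of the
universal quotient bundle by the finite map $S\to\Gr$. Hence $\det Q$ is ample.
\end{proof}

We keep this model. Let $\rho\colon E\to T_S$ be the projection, and put
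\[
K_p:=E_p\cap W=\ker\rho_p\qquad(p\in S).
\]
We call a subset $Z\subset S$ invariant if $\pi^{-1}(Z)$ is invariant.

\begin{Lemma}\label{lem:constant}
For every subspace $U\subset W$, the closed analytic set
$\{p\in S\mid U\subset K_p\}$ is invariant. Consequently $K_{\pi(y)}$ is
constant as $y$ runs through a leaf.
\end{Lemma}

\begin{proof}
A vector field $u\in W$ preserves the foliation on $Y$. Its class in the normal
bundle is therefore parallel for the Bott connection. If this class vanishes at
one point of a leaf, it vanishes on the whole leaf.
\end{proof}

The next lemma is where the ampleness of $\det Q$ is used.

\begin{Lemma}\label{lem:zero}
Every non-empty invariant closed analytic subset $Z\subset S$ contains a point
$p$ with $E_p\subset W$.
\end{Lemma}

\begin{proof}
Since $S$ is projective, we may assume that $Z$ is minimal among such subsets.
In a foliation chart, $\pi^{-1}(Z)$ is the product of a plaque with an analytic
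set. Hence the singular locus of $Z$ is invariant. The connected components of
$Z$ are invariant too. By minimality, $Z$ is smooth and connected.

Apply Lemma~\ref{lem:constant} with $U=K_p$, where $p\in Z$. Minimality gives
$K_p\subset K_{p'}$ for all $p'\in Z$. Thus $K_p$ is a fixed subspace $K$ for
$p\in Z$. Choose a complement $W'$ of $K$ in $W$. Then
\[
E|_Z=(K\otimes\OO_Z)\oplus E',\qquad
E':=E|_Z\cap\bigl(T_S|_Z\oplus(W'\otimes\OO_Z)\bigr).
\]
The map $\rho$ is injective on every fiber of $E'$, and it takes values in $T_Z$
because $Z$ is invariant. So it identifies $E'$ with a subbundle
$\mathcal D\subset T_Z$.

The local sections of $T_S\oplus W_S$ are the vector fields on $Y$ preserved by
$B$, and they are closed under the bracket. Hence the Bott connection attaches
to each local section $e$ of $E$ an operator $\nabla_e$ on $\det Q$. This
operator is $\OO_S$-linear in $e$ and satisfies
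$\nabla_e(ft)=\rho(e)(f)\,t+f\nabla_et$. Since $\rho(e)$ is tangent to $Z$, it
induces an operator on $\mathcal L:=\det Q|_Z$ which depends only on $e|_Z$.
Restricting to sections of $E'$, we get a holomorphic connection on $\mathcal L$
in the directions of $\mathcal D$.

It follows that the Atiyah class of $\mathcal L$ in $H^1(Z,\Omega_Z^1)$ maps to
zero in $H^1(Z,\mathcal D^\vee)$. It therefore comes from
$H^1(Z,(T_Z/\mathcal D)^\vee)$. If $\mathcal D\neq0$, then $T_Z/\mathcal D$ has
rank less than $\dim Z$, and so $c_1(\mathcal L)^{\dim Z}=0$. This is impossible,
as $\mathcal L$ is ample. Hence $\mathcal D=0$, and $E_p=K\subset W$ for
$p\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:zero} for $Z=S$ gives $\rk E\leq\dim W$. Since
$\rk E=\dim S+\dim W-q$, we get $\dim S\leq q$. Together with
Lemma~\ref{lem:reduction}, this proves (1).

Let $X'\subset X$ be a non-empty invariant closed analytic subset. Its image
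$Z$ in $S$ is closed and analytic. It is invariant, because
$\pi^{-1}(Z)=B\cdot\mu(X')$. Take $p\in Z$ with $E_p\subset W$. The fiber of
$X\to S$ over $p$ is then invariant. Its leaves are the orbits of
$\exp(E_p)\times P_1$, where $P_1\subset G_R$ is the stabilizer of the
$P$-coordinate of $p$. The set $X'$ meets this fiber, so it contains one of these
leaves. This proves (2).
\end{proof}

\subsection{Proof of the main theorem}

We first treat the two types in which nonsingularity is a real condition. In the
next two lemmas, we are given a model in which $S$ is a surface.

\begin{Lemma}\label{lem:rankone}
The data of type $(2,1)$ give a nonsingular foliation of codimension $2$ on $Y$.
Conversely, let $E\subset T_S\oplus W_S$ be a subbundle of rank $m$ such that
$\pi^*E$ is involutive, $\rho$ has generic rank $1$, and $E\to W_S$ is
generically bijective. Then $\pi^*E$ is of type $(2,1)$.
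\end{Lemma}

\begin{proof}
Let $v\neq0$ be a meromorphic vector field on $S$, let $g_1,\dots,g_m$ be
meromorphic functions, and put $e_j:=\partial_j+g_jv$. Then
\begin{equation}\label{eq:bracket}
[e_j,e_k]=\bigl(g_j\,v(g_k)-g_k\,v(g_j)\bigr)v .
\end{equation}
This bracket has no component in $W$. Hence the $e_j$ span an involutive
distribution if and only if $v(g_j/g_k)=0$ whenever $g_k\neq0$. We also have
\begin{equation}\label{eq:plucker}
e_1\wedge\dots\wedge e_m=\partial_1\wedge\dots\wedge\partial_m
+\sum_j\partial_1\wedge\dots\wedge(g_jv)\wedge\dots\wedge\partial_m,
\end{equation}
where $g_jv$ stands in the $j$-th place.

Suppose that we are given data of type $(2,1)$, and take
$e_j=\partial_j+f_j\xi/\sigma$. By \eqref{eq:bracket}, their span is involutive.
By \eqref{eq:plucker}, the twisted multivector
$\sigma\,e_1\wedge\dots\wedge e_m$ is holomorphic, with components $\sigma$ and
$f_j\xi$. We claim that it vanishes nowhere.

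Let $p$ be a zero of $\sigma$. Then $\xi(p)\neq0$, so after trivializing $L$ and
$M$ there are coordinates $(x,y)$ centered at $p$ with $\xi=\partial_y$. The
ratios $f_j/f_k$ are meromorphic functions of $x$ alone. Hence
$f_j=u\,\phi_j(x)$, where the $\phi_j$ are holomorphic and one of them is
non-zero at $0$, and where $u$ is holomorphic. The zeros of $u$ are common zeros
of the $f_j$, so they are finite in number. As $S$ is a surface, $u$ has no zero.
Thus some $f_j\xi$ is non-zero at $p$, which proves the claim. Our multivector
is decomposable on a dense set, hence everywhere. So it defines a subbundle of
rank $m$, and the first assertion follows.

Now let $E$ be as in the second assertion. The determinant of $E\to W_S$ is a
non-zero section $\sigma$ of $\det E^\vee$. Where $\sigma\neq0$, the bundle $E$
has a frame $e_j=\partial_j+v_j$, and the $v_j$ are meromorphic vector fields on
$S$. They span a subsheaf of rank $1$, so \eqref{eq:bracket} and
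\eqref{eq:plucker} apply. The inclusion
$\det E\to\bigwedge^m(T_S\oplus W_S)$ is the section
$\sigma\,e_1\wedge\dots\wedge e_m$, and it vanishes nowhere. Therefore the
$\sigma v_j$ are holomorphic, and $\sigma,\sigma v_1,\dots,\sigma v_m$ have no
common zero.

The ratios of the $v_j$ define a rational map $S\dashrightarrow\PP^{m-1}$. It is
given by sections $f_j$ of a line bundle $M$ with at most finitely many common
zeros. Put $L:=\det E^\vee\otimes M^{-1}$. The equations $\sigma v_j=f_j\xi$
define a section $\xi$ of $T_S\otimes L$ outside a finite set, and it extends to
$S$ by Hartogs' theorem. It has no common zero with $\sigma$. Finally,
$\xi(f_j/f_k)=0$ by \eqref{eq:bracket}.
\end{proof}

\begin{Lemma}\label{lem:ranktwo}
Let $\eta_1,\eta_2$ be closed meromorphic $1$-forms on $S$. The forms
$dw_1-\eta_1$ and $dw_2-\eta_2$ define a nonsingular foliation on $Y$ if and
only if $(\eta_1,\eta_2)$ is admissible. In that case, near each $p\in S$,
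either \textup{(a)} holds, or \textup{(b)} holds with $v_1(p)=v_2(p)=0$.
\end{Lemma}

\begin{proof}
The two forms are closed, so the only question is whether their common kernel
extends to a subbundle.

Suppose that (b) holds near $p$. Then the holomorphic vector fields
$\partial_1+v_1$, $\partial_2+v_2$, $\partial_3,\dots,\partial_m$ are
independent at every point, and they span the kernel generically.

Suppose that (a) holds near $p$, with $x(p)=0$. There is nothing to prove if
$\phi_1,\phi_2$ are both holomorphic at $0$. Otherwise we may assume that
$\phi_1$ has a pole at $0$ and that $\phi_2/\phi_1$ is holomorphic. Then
\[
\frac1{\phi_1}(dw_1-\eta_1)\qquad\text{and}\qquad
(dw_2-\eta_2)-\frac{\phi_2}{\phi_1}(dw_1-\eta_1)
\]
are holomorphic. Over $p$ the first form equals $-dx$, and the second has
coefficient $1$ in $dw_2$. So they are independent over a neighborhood of $p$.
This proves that admissibility is sufficient.

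For the converse, let $\pi^*E$ be the tangent bundle of the foliation, and let
$K\subset W$ be spanned by $\partial_3,\dots,\partial_m$. By continuity,
$K\subset E_p$ for all $p$, and $\overline E:=E/K$ has rank $2$. We fix $p$ and
distinguish cases according to the rank of $\rho_p$.

If the rank is $2$, then $\overline E$ is a graph over $T_S$ near $p$. Hence
$\eta_1,\eta_2$ are holomorphic there, and (a) holds.

If the rank is $0$, then $\overline E_p=W/K$. So $\overline E$ has a frame
$\partial_1+v_1$, $\partial_2+v_2$ near $p$, with holomorphic vector fields
$v_j$ vanishing at $p$. This gives (b).

Assume that the rank is $1$. After exchanging the indices $1$ and $2$ if
necessary, $dw_1$ is non-zero on the line $K_p/K$. Choose a holomorphic function
$y$ vanishing at $p$ such that $dy$ is non-zero on $\rho(E_p)$. Then $(dw_1,dy)$
is a coframe of $\overline E$ near $p$. The dual frame is represented by
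sections
\[
e_1=\partial_1+a\,\partial_2+v_1,\qquad e_2=b\,\partial_2+v_2
\]
of $E$, where $a,b$ are holomorphic functions and $v_1,v_2$ are holomorphic
vector fields on $S$ with $v_1(y)=0$ and $v_2(y)=1$. Complete $y$ to coordinates
$(x,y)$ centered at $p$ with $v_2(x)=0$. Then $v_2=\partial_y$ and
$v_1=h\,\partial_x$. The function $h$ is not identically zero, since $\rho$ has
generic rank $2$. The bracket
\[
[e_1,e_2]=(h\,b_x-a_y)\,\partial_2-h_y\,\partial_x
\]
is a section of $E$ killed by $dw_1$ and $dy$. It therefore lies in $K$, and so
it is zero. Thus $h=h(x)$ and $a_y=h\,b_x$. In particular, $a(x,y)-a(x,0)$ is
divisible by $h(x)$. Since $dw_i-\eta_i$ vanishes on $e_1$ and $e_2$, we find
\[
\eta_1=\frac{dx}{h(x)},\qquad
\eta_2=\frac{a(x,0)}{h(x)}\,dx+\frac{a(x,y)-a(x,0)}{h(x)}\,dx+b\,dy .
\]
The last two terms are holomorphic. Hence (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
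Take the model and the bundle $E$ of Lemma~\ref{lem:reduction}. Put
$d:=\dim S$, and let $s$ be the generic rank of $\rho$. By the proof of
Theorem~\ref{thm:general}, we have $0\leq s\leq d\leq2$. Note that
$\rk E=m+d-2$.

Suppose first that $s=d$. Let $S^\circ$ be the connected dense open set on which
$\rho$ is surjective. For $p\in S^\circ$, the space $K_p$ has codimension $2$ in
$W$. A leaf through a point over $p$ projects onto a set containing a
neighborhood of $p$. By Lemma~\ref{lem:constant}, $K_p$ is locally constant on
$S^\circ$, and hence equal to a fixed subspace $K$. Choose coordinates on $W$
with $K=\{w_1=w_2=0\}$. Over $S^\circ$, the bundle $E/K$ is the graph of a pair
of holomorphic $1$-forms $(\eta_1,\eta_2)$. These forms are meromorphic on $S$
by Cramer's rule. Involutivity says that $d(dw_i-\eta_i)=-d\eta_i$ vanishes on
$E$. As $\rho$ is generically surjective, we get $d\eta_i=0$. For $d=0$ and
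$d=1$ we obtain the types $(0,0)$ and $(1,1)$. For $d=2$ we obtain the type
$(2,2)$, by Lemma~\ref{lem:ranktwo}.

Suppose next that $s=0<d$, so that $E\subset W_S$. If $d=2$, then $E=W_S$, which
is the type $(2,0)$. If $d=1$, then $E$ has corank $1$ in $W_S$. It is given by a
morphism $(f_1:\dots:f_m)\colon S\to\PP^{m-1}$, which is the type $(1,0)$.

There remains the case $(d,s)=(2,1)$. Here $\rk E=m$, and Lemma~\ref{lem:zero}
provides a point $p$ with $E_p=W$. Hence $E\to W_S$ is generically bijective,
and Lemma~\ref{lem:rankone} gives the type $(2,1)$.

We turn to the converse. It is clear for the types $(0,0)$ and $(2,0)$, and
Lemmas~\ref{lem:rankone} and~\ref{lem:ranktwo} give it for $(2,1)$ and $(2,2)$.
On a curve, condition (a) always holds, so the computation made under (a) in the
proof of Lemma~\ref{lem:ranktwo} settles the type $(1,1)$. For the type $(1,0)$,
let $x$ be a local coordinate on $S$. After multiplication by a power of $x$,
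the $f_j$ are holomorphic and have no common zero. Then $dx$ and
$\sum_jf_j\,dw_j$ are independent at every point, and the differential of the
second form is divisible by $dx$. So they define a nonsingular foliation.
\end{proof}

\subsection{Proof of the two propositions}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Near a point $p$, we can write
\[
\eta=\sum_i\nu_i\,\frac{dg_i}{g_i}+\eta_0 ,
\]
where the $g_i$ are reduced equations of the branches of $D$ at $p$, the vector
$\nu_i\neq0$ is the residue along the corresponding component, and $\eta_0$ is
holomorphic.

Assume the conditions on $D$ and on the residues. Then (a) holds outside the
nodes of $D$. At a node, take $g_1,g_2$ as coordinates $x,y$. The matrix with
columns $\eta(x\partial_x)$ and $\eta(y\partial_y)$ is holomorphic, and its
value $(\nu_1,\nu_2)$ at $p$ is invertible. So (b) holds.

Conversely, let $\eta$ be admissible. Where (a) holds, $D$ is smooth or empty.
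By Lemma~\ref{lem:ranktwo}, it remains to consider a point $p$ at which (b)
holds with $v_1(p)=v_2(p)=0$. The fields $v_1,v_2$ commute, being dual to closed
forms. For $c\in\CC^2$, put $v_c:=c_1v_1+c_2v_2$. Since $\eta(v_c)=c$ is
holomorphic, each $g_i$ divides $v_c(g_i)$. Let $\chi_i(c)$ be the value of
$v_c(g_i)/g_i$ at $p$. Evaluating $\eta(v_c)=c$ at $p$, we get
\[
\sum_i\chi_i(c)\,\nu_i=c .
\]
Hence the linear forms $\chi_i$ span the dual of $\CC^2$.

The linear parts $\ell_c$ of the $v_c$ commute. So they are simultaneously
triangular, with diagonal entries $\alpha(c)$ and $\beta(c)$. The initial
homogeneous form of $g_i$ is an eigenvector of every $\ell_c$, with eigenvalue
$\chi_i(c)$. Thus each $\chi_i$ is a linear combination of $\alpha$ and $\beta$,
and these two forms must be independent. It follows that, in a suitable basis,
the $\ell_c$ run through all diagonal linear vector fields.

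Choose $c$ such that $\ell_c$ is the radial field. By Poincar\'e's linearization
theorem, there are coordinates centered at $p$ in which
$v_c=x\partial_x+y\partial_y$. A holomorphic vector field commuting with the
radial field is linear. After a linear change of coordinates, $v_1,v_2$ are
therefore a basis of $\CC x\partial_x+\CC y\partial_y$, and $\eta_1,\eta_2$ are a
basis of $\CC\,dx/x+\CC\,dy/y$. So $D$ has a node at $p$, and the residues along
its two branches are independent. In particular, these branches belong to
different components of $D$.
\end{proof}

For instance, three general sections $t_0,t_1,t_2$ of a very ample line bundle
on $S$ give the admissible pair $\bigl(d\log(t_1/t_0),\,d\log(t_2/t_0)\bigr)$.

For the last proof we use a theorem of Coutinho and Pereira \cite{CP}. It says
that if $S$ is a projective manifold of dimension at least $2$ and $L$ is a
sufficiently high power of an ample line bundle, then a very general section of
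$T_S\otimes L$ is tangent to no proper closed subvariety of positive dimension.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Take a very ample $L$ and a very general $\xi\in H^0(S,T_S\otimes L)$ as in that
theorem. The section $\xi$ consists of $q$ general sections of $L$, so its zero
set is finite and non-empty. Choose $\sigma\in H^0(S,L)$ vanishing at none of
these zeros. Let $dw$ be a non-zero holomorphic $1$-form on $C$, with dual
vector field $\partial_w$. Then $\xi+\sigma\partial_w$ has no zero, and it
defines a foliation $\FF$ by curves on $S\times C$.

Let $Z\subsetneq S\times C$ be an irreducible invariant closed subvariety. Then
$\xi$ is tangent to the image of $Z$ in $S$, so this image is a point or all of
$S$. If it is a point $p$, then $Z=\{p\}\times C$ and $\xi(p)=0$.

Otherwise $Z\to S$ is generically finite, of some degree $e\geq1$. Adding the
points of a general fiber in the group $C$, we obtain a rational map
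$\psi\colon S\dashrightarrow C$. It is a morphism, because $S$ is smooth and $C$
is an elliptic curve. Near a general point of $S$, the variety $Z$ is the union
of $e$ graphs $w=\psi_i$, and its invariance means that $\xi(\psi_i)=\sigma$.
Summing over $i$, we get $(\psi^*dw)(\xi)=e\sigma$ on $S$. This fails at a zero
of $\xi$. So this case does not occur, and (1) is proved.

Let $\omega$ be a closed meromorphic $1$-form vanishing on $T_{\FF}$. Suppose
that it has a pole of order $k\geq1$ along an irreducible hypersurface. Near a
general point of that hypersurface, write it as $\{x=0\}$ and write
$\omega=\omega'/x^k$. Closedness gives $k\,dx\wedge\omega'=x\,d\omega'$. Hence
$\omega'$ is a non-zero multiple of $dx$ along $\{x=0\}$, and the hypersurface
is invariant. It has dimension $q\geq2$, which contradicts (1).

Thus $\omega$ is holomorphic, say $\omega=\tau+c\,dw$ with
$\tau\in H^0(S,\Omega^1_S)$ and $c\in\CC$. We have $\tau(\xi)+c\sigma=0$.
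Evaluating at a zero of $\xi$ gives $c=0$. If $\tau\neq0$, the relation
$\tau(\xi)=0$ shows that the zero set of $\xi$ is cut out by $q-1$ sections of
$L$. It then has positive dimension, which is not the case. Hence $\omega=0$,
and (2) is proved.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Akhiezer}
D.~N. Akhiezer,
\emph{Lie group actions in complex analysis},
Aspects of Mathematics E27, Vieweg, 1995.

\bibitem{BD}
I.~Biswas and S.~Dumitrescu,
\emph{Turbulent holomorphic foliations on compact complex tori and transversely
holomorphic Cartan geometry},
arXiv:2510.01804.

\bibitem{BR}
A.~Borel and R.~Remmert,
\emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten},
Math. Ann. \textbf{145} (1962), 429--439.

\bibitem{Bott}
R.~Bott,
\emph{On a topological obstruction to integrability},
Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{Brunella}
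M.~Brunella,
\emph{Codimension one foliations on complex tori},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010), 405--418.

\bibitem{CP}
S.~C. Coutinho and J.~V. Pereira,
\emph{On the density of algebraic foliations without algebraic invariant sets},
J. Reine Angew. Math. \textbf{594} (2006), 117--135.

\bibitem{Druel}
S.~Druel,
\emph{Transversely projectively flat foliations},
arXiv:2609.06642.

\bibitem{Ghys}
\'E.~Ghys,
\emph{Feuilletages holomorphes de codimension un sur les espaces homog\`enes
complexes},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 493--519.

\bibitem{LP}
F.~Lo Bianco and J.~V. Pereira,
\emph{Smooth foliations on homogeneous compact K\"ahler manifolds},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{25} (2016), 141--159;
arXiv:1501.04219.

\end{thebibliography}

\end{document}
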